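\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}

\title[The anisotropic affine normal flow]{Extinction behaviour of convex curves and hypersurfaces under the anisotropic affine normal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth positive function $\Phi$ on the unit circle, we study closed convex curves moving with speed $\Phi(\nu)\kappa^{1/3}$, the critical power for anisotropic curvature flows. We prove that at the extinction time $T$ every such curve either becomes self-similar or collapses, and that the ratio $\A(t)$ of its diameter to its width satisfies
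$$\A(t)=(\gamma+o(1))\,|\ln(T-t)|,$$
where $\gamma\ge0$ is given explicitly by the half Laplacian of $\Phi^3$. For generic $\Phi$ the only rates of collapse are $|\ln(T-t)|$ and $|\ln(T-t)|^{2/3}$, and we determine the directions in which each of them occurs. No symmetry is assumed. In all higher dimensions, for even $\Phi$, we give an explicit condition under which an open set of hypersurfaces collapses at the rate $|\ln(T-t)|$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Phi$ be a smooth positive function on $\Sn$, $n\ge1$, and let $\alpha>0$. We consider convex bodies $K_t\subset\R^{n+1}$ whose boundaries move inwards with speed $\Phi(\nu)\mathcal K^\alpha$, where $\nu$ is the outer normal and $\mathcal K$ is the Gauss curvature. The support function $H$ of $K_t$ solves
\begin{equation}\label{flow}
\partial_tH=-\Phi\,\big[\det(\nabla^2H+HI)\big]^{-\alpha}\quad\text{on }\Sn\times(0,T).
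\end{equation}
Initial hypersurfaces are always smooth with positive curvature. The solution then stays smooth and shrinks to a point at a finite time $T$, see \cite{A98,A00}. We take this point as the origin.

The shape of $K_t$ near time $T$ depends on the position of $\alpha$ relative to $\frac1{n+2}$. For $\frac1{n+2}<\alpha\le\frac1n$, Andrews \cite{A00} proved that the rescaled solution converges to a homothetically shrinking one, for every $\Phi$. For curves, see also \cite{G,A98} and the book \cite{CZ}. For curves with $\alpha<\frac13$, he showed in \cite{A02} that, in the centrally symmetric setting, the isoperimetric ratio generically becomes unbounded.

In this paper $\alpha=\frac1{n+2}$. When $\Phi$ is constant, (\ref{flow}) is the affine normal flow, and all solutions become ellipsoidal \cite{ST,A96}. In general the self-similar solutions correspond to solutions of the centro-affine Minkowski problem
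\begin{equation}\label{mink}
h^{n+2}\det(\nabla^2h+hI)=f,\qquad f:=\Phi^{n+2}.
\end{equation}
This problem has obstructions of Kazdan--Warner type and may have no solution, see Ai, Chou and Wei \cite{ACW}, Jiang, Wang and Wei \cite{JWW}, and Chou and Wang \cite{CW}. It is thus known that the rescaled flow can degenerate, see also \cite{A98,A00,A02}. To our knowledge, the rate and the direction of this degeneration have not been determined, even for curves. We determine them here.

We write $\A(t)$ for the diameter of $K_t$ divided by its minimal width, and set
$$\ell(t)=\Big(\tfrac{2n+2}{n+2}\,(T-t)\Big)^{\frac{n+2}{2n+2}}.$$
Let first $n=1$, and identify $\theta$ with $\nu(\theta)=(\cos\theta,\sin\theta)$. Put $a=f^{1/2}$, $F(\theta)=f(\theta)+f(\theta+\pi)$ and
\begin{equation}\label{Bpsi}
\begin{aligned}
\psi(\theta)&=a(\theta)+a(\theta+\pi),\\
B(\theta)&=\frac1\pi\int_0^{\pi/2}\frac{2F(\theta)-F(\theta+\tau)-F(\theta-\tau)}{\sin^2\tau}\,d\tau .
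\end{aligned}
\end{equation}
Equivalently, $B=(-\partial_\theta^2)^{1/2}F$. Let $O_\xi$ be the rotation by the angle $\xi$, and let $E_\xi$ be the union of the two half ellipses
$$\Big\{x_0\ge0,\ \frac{x_0^2}{f(\xi)}+x_1^2\le1\Big\}\quad\text{and}\quad\Big\{x_0\le0,\ \frac{x_0^2}{f(\xi+\pi)}+x_1^2\le1\Big\}.$$
Our first result holds for every $\Phi$ and every initial curve.

\begin{theorem}\label{T1}
Suppose $n=1$. Then exactly one of the following holds as $t\to T^-$.

{\rm(i)} $H/\ell$ converges smoothly to a positive solution of {\rm(\ref{mink})}.

{\rm(ii)} $\A(t)\to\infty$, and there are functions $\xi(t)$ and $\mu(t)\to0$ such that
$$K_t=\ell(t)\,O_{\xi(t)}\diag\big(\mu(t)^{1/2},\mu(t)^{-1/2}\big)\widetilde K_t,$$
where the Hausdorff distance between $\widetilde K_t$ and $E_{\xi(t)}$ tends to zero. In this case either $\xi(t)$ converges to some $\xi_\infty$ with $B(\xi_\infty)>0$ and
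\begin{equation}\label{rate1}
\A(t)=\frac{2B(\xi_\infty)}{\psi(\xi_\infty)^2}\,|\ln(T-t)|\,(1+o(1)),
\end{equation}
or $B(\xi(t))\to0$ and $\A(t)=o(|\ln(T-t)|)$.
\end{theorem}

In case (ii) we say that the solution \emph{collapses}. The angle $\xi$, which matters only modulo $\pi$, is the direction in which $K_t$ is thin. To describe the slow alternative, we call a zero $\xi_0$ of $B$ \emph{accessible} if $\psi'(\xi_0)\neq0$ and
$$B\big(\xi_0-z\operatorname{sign}\psi'(\xi_0)\big)>0\quad\text{for all small }z>0.$$

\begin{theorem}\label{T2}
Suppose $n=1$ and that $B$ and $\psi'$ have no common zero. Then for every collapsing solution $\xi(t)$ has a limit $\xi_\infty$. If $B$ vanishes at $\xi_\infty$ to finite order $m\ge1$, then $\xi_\infty$ is accessible and
$$\A(t)=\gamma\,|\ln(T-t)|^{\frac{m+1}{2m+1}}(1+o(1)),$$
where $\gamma=\gamma(\Phi,\xi_\infty)>0$ is given in {\rm(\ref{gamma})}.
\end{theorem}

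A nondegeneracy condition of this form is used for the stationary problem in \cite{ACW,JWW}. For generic $\Phi$ it holds and the zeros of $B$ are simple, so that the exponent is $1$ or $\frac23$. The next result shows that all the behaviours in (\ref{rate1}) and in Theorem \ref{T2} occur.

\begin{theorem}\label{T3}
Suppose $n=1$. If $B(\xi_0)>0$, or if $\xi_0$ is an accessible zero of $B$, then there is a collapsing solution with $\xi(t)\to\xi_0$. The initial curves for which {\rm(\ref{rate1})} holds with $B(\xi_\infty)>0$ form an open set in the Hausdorff topology. This set is nonempty if and only if $F$ is not constant.
\end{theorem}

As an example, take $f=1+\epsilon\cos2\theta$ with $0<\epsilon<1$. A solution of (\ref{mink}) would satisfy $f'h^{-2}=\frac12(h^2)'''+2(h^2)'$, hence $\int f'h^{-2}\sin2\theta\,d\theta=0$, which is impossible. Moreover $B=4\epsilon\cos2\theta$ has no accessible zero. Therefore \emph{every} convex curve collapses, with
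$$\lim_{t\to T^-}\frac{\A(t)}{|\ln(T-t)|}=\frac{2\epsilon\cos2\xi_\infty}{1+\epsilon\cos2\xi_\infty},\qquad|\xi_\infty|<\frac\pi4 .$$

We turn to higher dimensions. Extend $f$ to $\R^{n+1}\setminus\{0\}$ as a function homogeneous of degree zero. For even $\Phi$, $\omega\in\Sn$ and $e\perp\omega$, define
\begin{equation}\label{b}
b(\omega,e)=\int_\R\Big[f(\omega)-\tfrac12f(e+\tau\omega)-\tfrac12f(e-\tau\omega)\Big]d\tau .
\end{equation}
This function is continuous, and positively homogeneous of degree one in $e$.

\begin{theorem}\label{T4}
Suppose $n\ge2$, $\Phi$ is even, and $b(\omega_0,e)>0$ for all nonzero $e\perp\omega_0$. Let $d_0(t)\le\dots\le d_n(t)$ be the semi-axes of the John ellipsoid of $K_t$. There is $\delta>0$ with the following property. If $d_0(0)\le\delta d_1(0)$ and the shortest axis at $t=0$ makes an angle at most $\delta$ with $\omega_0$, then for some $C>0$ and all $t$ close to $T$,
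$$C^{-1}|\ln(T-t)|\le\frac{d_i(t)}{d_0(t)}\le C|\ln(T-t)|,\qquad i=1,\dots,n.$$
Moreover the direction of the shortest axis converges, and suitable volume preserving linear images of $K_t/\ell(t)$ converge to a ball.
\end{theorem}

The hypothesis on $b$ holds at any maximum point $\omega_0$ of $\Phi$, unless $\Phi$ is constant on a great circle through $\omega_0$.

For the proofs we use the variables
$$h=\frac H\ell,\qquad s=\frac{n+2}{2n+2}\,\ln\frac{T}{2(T-t)},$$
in which (\ref{flow}) becomes
\begin{equation}\label{main}
\partial_sh=wh,\qquad h^{n+2}\det R=f\,(1-w)^{-n-2},\qquad R:=\nabla^2h+hI .
\end{equation}
Collapse is then an infinite time concentration phenomenon caused by the noncompact group $SL(n+1)$. Conformally invariant problems have similar features. We mention Struwe's flow for the Nirenberg problem \cite{St}, and the logarithmic extinction rates for critical fast diffusion obtained in \cite{GK,SWZ,JX}.

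As in \cite{CDM,SWZ}, we obtain equations for a scale and a position from the solvability conditions of a linearized problem. The main difficulty is to justify them for arbitrary solutions. After an affine normalization the weight converges only almost everywhere, and its limit may be discontinuous. We therefore use estimates which depend only on the upper and lower bounds of $\Phi$. We then linearize the equation for the speed $w$, and show by a blow-up argument that $w$ is controlled by the thinness of the body. The neutral modes are handled by Kazdan--Warner identities, which play the role of the Pohozaev identities in \cite{JX}.

\begin{remark}\rm
At a common zero of $B$ and $\psi'$, or at a zero of $B$ of infinite order, we obtain the bound of Theorem \ref{T1} but not an exact rate. For $n\ge2$ we do not classify all degenerations. However, (\ref{drift}) and Lemma \ref{moser} give $\ln\A(t)=o(|\ln(T-t)|^{1/2})$ for every $n$, every $\Phi$ and every solution.
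\end{remark}

Section 2 introduces the affine normalization and the limit profiles, and Section 3 contains the estimate of the speed. Theorems \ref{T1}--\ref{T3} are proved in Section 4, and Theorem \ref{T4} in Section 5. In Sections 2, 3 and 4.1, all constants depend only on $n$ and $\Phi$, and not on the solution. We write $X\asymp Y$ if $C^{-1}Y\le X\le CY$. Integrals without a domain are over $\Sn$.

\section{The affine normalization and the limit profiles}
\subsection{The affine normalization}
Extend $h$ homogeneously of degree one, and $w$ of degree zero. We denote by $Dh$ the Euclidean gradient. For $P\in SL(n+1)$ put
$$h^P(y)=h(Py),\qquad w^P(y)=w(Py),\qquad f^P(y)=f(Py).$$
The function $h^{n+2}\det R$ and the measure $d\sigma=h^{-n-1}d\nu$ are centro-affine invariants. Hence $(h^P,w^P)$ solves (\ref{main}) with the weight $f^P$, which has the same range as $f$. We call $P$ a \emph{frame}.

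\begin{lemma}\label{univ}
For $s\ge0$ we have $1-w\asymp1$, and there is a frame in which $h^P(\cdot,s)\asymp1$. At $s=0$ one may take a frame in which the John ellipsoid of $K_0$ is a ball.
\end{lemma}

\begin{proof}
We combine the Harnack inequality with spherical barriers, as in \cite{A00}. Given $t\ge T/2$, restart the flow at time $2t-T$. It is then enough to consider $t=T/2$. After a change of frame and a parabolic dilation, $K_0$ contains a unit ball and has diameter at most $d=2n+2$. Comparison with spheres gives $T\asymp1$.

Let $x\in\partial K_0$ have normal $\nu$. For any $r>0$, the ball with centre $x-r\nu$ and radius $r'=\sqrt{r^2+d^2}$ contains $K_0$. We let it shrink with the weight $\min\Phi$ and obtain
$$H(\nu,0)-H(\nu,T/2)\ge c\,(r')^{-\frac n{n+2}}-\frac{d^2}{2r}.$$
For a fixed large $r$ the right side is a positive constant.

By the Harnack inequality of \cite{A94}, the speed $S=-\partial_tH$ is such that $t^{\frac n{2n+2}}S(\nu,t)$ is nondecreasing in $t$. Integration over $(0,T/2)$ gives $S(\nu,T/2)\ge c$. Integration over $(T/2,T)$ gives
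$$d\ge H(\nu,T/2)=\int_{T/2}^TS(\nu,t)\,dt\ge c\,S(\nu,T/2).$$
Thus $H\asymp S\asymp1$ at time $T/2$. Since $1-w=\frac{2n+2}{n+2}(T-t)S/H$, the lemma follows.
\end{proof}

A frame with $h^P\asymp1$ will be called \emph{admissible}. Since $w$ is bounded, it remains admissible on time intervals of bounded length. In such a frame $\det R\asymp1$. By Caffarelli's estimates \cite{C90,C91}, $h^P$ is then bounded in $C^{1,2\beta}(\Sn)$ for some $\beta>0$.

We set
$$W(s)=\max_{\Sn}|w(\cdot,s)|,\qquad G(w)=(1-w)^{-n-2}-1.$$
The functional
$$J=\frac1{n+1}\int\big(h\det R+fh^{-n-1}\big)$$
does not depend on the frame, so it is bounded. Its first term is the enclosed volume, and therefore
\begin{equation}\label{ent}
\frac{dJ}{ds}=\int fG(w)\,w\,d\sigma\asymp\int w^2d\sigma,\qquad\int_0^\infty\!\!\int w^2\,d\sigma\,ds\le C.
\end{equation}

We now choose a particular frame. Let
$$\Sigma(s)=\int_{\{h\le1\}}y\otimes y\,dy=\frac1{n+3}\int\nu\otimes\nu\,h^{-n-3}.$$
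Let $\sigma_0^2\ge\dots\ge\sigma_n^2$ be its eigenvalues and $e_0,\dots,e_n$ a positively oriented orthonormal eigenbasis. Put
$$\omega=e_0,\qquad\lambda_i=\sigma_i/\sigma_0,\qquad\lambda=\lambda_1.$$
The \emph{principal frame} is the multiple of the matrix with columns $\sigma_ie_i$ which has determinant one. In this frame $\Sigma$ becomes a multiple of the identity, and
\begin{equation}\label{fP}
f^P(y_0,y')=f(y_0\omega+My'),\qquad My':=\sum_{i\ge1}\lambda_iy_ie_i .
\end{equation}

For any admissible frame $P$ we have $\Sigma\asymp PP^T$ as quadratic forms. It follows that the principal frame is admissible. It also follows that the singular values of $P$ are comparable with the $\sigma_i$, and that its leading left singular vector is $\pm\omega+O(\lambda)$. In particular $d_0/d_i\asymp\lambda_i$, $\A\asymp1/\lambda_n$, and the shortest axis of the John ellipsoid has direction $\pm\omega+O(\lambda)$. By the last assertion of Lemma \ref{univ}, the same relations hold between $K_0$ and the values of $\lambda_i$ and $\omega$ at $s=0$.

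Differentiating $\Sigma$, we find, with $h$ and $w$ written in the principal frame,
\begin{equation}\label{Sig}
\frac{\Sigma'e_i\cdot e_k}{\sigma_i\sigma_k}=-(n+3)\,\frac{\int\nu_i\nu_k\,h^{-n-3}w}{\int\nu_0^2\,h^{-n-3}}.
\end{equation}
The eigenvalues are locally Lipschitz, and their right derivatives equal $\Sigma'e_i\cdot e_i$ for a suitable eigenbasis. Hence
\begin{equation}\label{drift}
|(\ln\lambda_i)'|\le CW,\qquad\text{and}\qquad|\omega'|\le C\lambda W\quad\text{if }\lambda\le\tfrac12 .
\end{equation}

\subsection{The limit profiles}
From now on, except in Lemma \ref{moser}, we assume that $n=1$ or that $\Phi$ is even. For small $\lambda$ the weight (\ref{fP}) is close to
$$\bar f(y)=f(\pm\omega)\quad\text{for }\pm y_0>0.$$
More precisely, $|f^P-\bar f|\le C\min\{1,\lambda/|y_0|\}$ on $\Sn$. A \emph{profile} is a positive support function $U$ which solves (\ref{mink}) with the weight $\bar f$, in the sense of area measures.

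If $n\ge2$, then $\bar f$ is constant. Profiles are then ellipsoids centred at the origin, by the theorem of Petty \cite{P} (see also \cite{Ca} for the smooth case). The product of the semi-axes is $f(\omega)^{1/2}$.

If $n=1$ and $\omega=\nu(\xi)$, write $a_+=a(\xi)$ and $a_-=a(\xi+\pi)$. The support function of $E_\xi$,
$$U_\xi(y)=\big(a_\pm^2y_0^2+y_1^2\big)^{1/2}\quad\text{for }\pm y_0\ge0,$$
is a $C^{1,1}$ solution of $U''+U=\bar fU^{-3}$. So are the functions
\begin{equation}\label{family}
U_\xi(\rho^{-1}y_0,\ \rho y_1+\zeta y_0),\qquad\rho>0,\ \zeta\in\R.
\end{equation}
Their Cauchy data at $\theta=\pi/2$ are $(\rho,-\zeta)$, so by ODE uniqueness there are no other profiles. In both cases the value of $J$ at a profile is twice its volume, and so depends only on $\omega$.

Let $\mathfrak g$ be the space of traceless matrices if $n\ge2$, and of traceless lower triangular matrices if $n=1$. Let $\Cf$ denote the cofactor matrix of $R$, with $\Cf=1$ if $n=1$, and let $\bar\Cf$ be its value for a profile $U$. The linearization of (\ref{mink}) in the direction $Uv$ gives the operator
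$$L_Uv=\dv(U^2\bar\Cf\nabla v)+(2n+2)\bar fU^{-n-1}v,$$
and we have
\begin{equation}\label{ker}
\ker L_U=\{U^{-1}DU\cdot N\nu:\ N\in\mathfrak g\}.
\end{equation}
Indeed, for $n\ge2$ we may take $U$ constant. Then $L_U$ is a multiple of $\Delta+2(n+1)$, whose kernel consists of the spherical harmonics of degree two. For $n=1$, differentiation of (\ref{family}) gives two independent solutions of a second order ODE.

Finally we record the Kazdan--Warner identities. Set
$$\varepsilon=\lambda\,(1+|\ln\lambda|)\quad\text{if }n=1,\qquad\varepsilon=\lambda\quad\text{if }n\ge2.$$

\begin{lemma}\label{KW}
Fix the principal frame $P$ of some time, together with the corresponding $\bar f$ and $\varepsilon$. In this frame, at all times and for all $N\in\mathfrak g$,
\begin{equation}\label{kw}
\int\big[f^PG(w)+f^P-\bar f\,\big]\,h^{-n-2}Dh\cdot N\nu=0 .
\end{equation}
Moreover, for all $\chi\in C^\beta(\Sn)$,
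\begin{equation}\label{force}
\Big|\int(f^P-\bar f)\chi\Big|\le C\varepsilon\|\chi\|_{C^\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The maps $e^{\tau N}$ preserve volume and $\bar f$. Hence replacing $h$ by $h\circ e^{\tau N}$ changes neither the volume of the body nor $\int_{\{h\le1\}}\bar f\,dy$. Differentiating at $\tau=0$ gives
$$\int\det R\;Dh\cdot N\nu=0=\int\bar fh^{-n-2}Dh\cdot N\nu,$$
and (\ref{kw}) follows from (\ref{main}).

For $n=1$ we have $\|f^P-\bar f\|_{L^1}\le C\varepsilon$, which gives (\ref{force}). For $n\ge2$ we have $f^P=f(\omega+My'/y_0)$. The part of $f^P-\bar f$ which is even in $y_0$ is $O(\min\{1,\lambda^2/y_0^2\})$, so its $L^1$ norm is $O(\lambda)$. The odd part is $O(\lambda/|y_0|)$. It pairs only with the odd part of $\chi$, which is $O(|y_0|^\beta\|\chi\|_{C^\beta})$.
\end{proof}

\section{The equation for the speed}
\subsection{Linear theory}
Differentiate the second equation of (\ref{main}) in time and use $\dv\Cf=0$. In any fixed frame this gives
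\begin{equation}\label{speed}
fh^{-n-1}\partial_sG(w)=\dv(h^2\Cf\nabla w)+(2n+2)fh^{-n-1}(1+G(w))\,w .
\end{equation}

\begin{lemma}\label{moser}
For every $n$ and $\Phi$, and for $s\ge1$,
$$W(s)^2\le C\int_{s-1}^s\int w^2\,d\sigma\,ds'.$$
In particular $W\in L^2(0,\infty)$ and $W(s)\to0$.
\end{lemma}

\begin{proof}
We work in an admissible frame. We need a Sobolev inequality of the type studied in \cite{TW}: for some $p>1$,
\begin{equation}\label{sob}
\|u^2\|_{L^p}\le C\int\big(\Cf\nabla u\cdot\nabla u+u^2\big).
\end{equation}
For $n=1$ this is elementary. For $n\ge2$ we use Serre's inequality \cite{Se}, which states that a compactly supported field $A$ of nonnegative symmetric matrices on $\R^n$ satisfies
$$\|(\det A)^{1/n}\|_{L^{n/(n-1)}}\le C\|\dv A\|_{L^1}.$$
By a partition of unity, the same holds on $\Sn$ with $\|\tr A\|_{L^1}$ added on the right. Take $A=u^2\Cf$. Since $\det\Cf\asymp1$, we obtain
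$$\|u^2\|_{L^{n/(n-1)}}\le C\int\big(\Cf\nabla u\cdot\nabla u+u^2\tr\Cf\big).$$
Next, $h\tr\Cf=n\det R-\tr(\Cf\nabla^2h)$, so that
$$\int u^2h\tr\Cf=n\int u^2\det R+2\int u\,\Cf\nabla u\cdot\nabla h .$$
As $\nabla h$ is bounded, the Cauchy--Schwarz inequality bounds $\int u^2\tr\Cf$ by the right side of (\ref{sob}). This proves (\ref{sob}). With $u=1$ it also gives $\int\tr\Cf\le C$.

For $q\ge2$ let $\Psi_q(w)=\int_0^wG'(z)|z|^{q-2}z\,dz$. By Lemma \ref{univ}, $\Psi_q(w)\asymp|w|^q/q$ uniformly in $q$. Multiplying (\ref{speed}) by $|w|^{q-2}w$ gives
\begin{equation}\label{energy}
\frac d{ds}\int fh^{-n-1}\Psi_q(w)+c\,(q-1)\int|w|^{q-2}\Cf\nabla w\cdot\nabla w\le C\int|w|^q .
\end{equation}
No derivative of $f$ occurs here, since $f$ does not depend on time. Moser's iteration of (\ref{sob}) and (\ref{energy}), with cut-off functions in time only, yields the estimate. The last assertion follows from (\ref{ent}).
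\end{proof}

In the next two lemmas we consider a sequence of solutions, possibly different from each other, and times $s_j$ such that
\begin{equation}\label{seq}
s_j\to\infty,\qquad\lambda(s_j)\to0,\qquad\omega(s_j)\to\omega.
\end{equation}
We denote by $f_j$, $h_j(\tau)$ and $w_j(\tau)$ the weight, the solution and the speed at time $s_j+\tau$, written in the principal frame of time $s_j$.

\begin{lemma}\label{limit}
Assume {\rm(\ref{seq})}. Then $w_j\to0$ uniformly on bounded time intervals. Along a subsequence, $h_j$ converges in $C^{1,\beta}$, uniformly on bounded time intervals, to a profile $U$. If $n\ge2$, then $U\equiv f(\omega)^{1/(2n+2)}$.
\end{lemma}

\begin{proof}
By (\ref{drift}) we can let $L_j\to\infty$ so slowly that $\lambda\to0$ and $\omega(s)\to\omega$ uniformly on $[s_j-2L_j,s_j+2L_j]\subset(0,\infty)$. By (\ref{ent}) there are times $s_j^\pm$ with $\pm(s_j^\pm-s_j)\in[L_j,2L_j]$ at which $\int w^2d\sigma\to0$.

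In the principal frames of these times, the weights converge boundedly almost everywhere to $\bar f$. By weak continuity of area measures, every subsequential limit of the support functions is a profile. Hence $J(s_j^+)$ and $J(s_j^-)$ have the same limit. Now (\ref{ent}) and Lemma \ref{moser} give $w_j\to0$.

It follows in the same way that the subsequential limits of $h_j$ are profiles, and they are independent of time. For $n\ge2$ the limit is an ellipsoid whose matrix $\Sigma$ is a multiple of the identity, hence a ball.
\end{proof}

\begin{lemma}\label{lin}
Assume {\rm(\ref{seq})}. Let $\delta_j>0$ be such that $|w_j|\le\delta_j$ for $|\tau|\le j$ and $\varepsilon(s_j)/\delta_j\to0$. Then $W(s_j)/\delta_j\to0$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. Thus $h_j\to U$, and $v_j=w_j/\delta_j$ converges weakly-$*$ to a function $v$ on $\Sn\times\R$ with $|v|\le1$. All norms below are taken on bounded time intervals. By (\ref{energy}), $X_j=\Cf_j^{1/2}\nabla v_j$ is bounded in $L^2$.

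\emph{Step 1: $\Cf_j\to\bar\Cf$ and $\Cf_j^{-1}\to\bar\Cf^{-1}$ in $L^1$.} There is nothing to prove if $n=1$. Let $n\ge2$, so that $U$ is a constant $\rho$. The functions $\det R_j$ are bounded above and below and tend to $\rho^n$ almost everywhere. Also $\int\tr R_j=n\int h_j$. Therefore
$$0\le\tr R_j-n(\det R_j)^{1/n}\to0\quad\text{in }L^1.$$
This implies $R_j\to\rho I$ in measure and $\tr R_j\to n\rho$ in $L^1$. Hence $R_j$ converges in $L^1$, and so does $\Cf_j^{-1}=R_j/\det R_j$.

The nonnegative matrices $\Cf_j$ converge in measure. The integral $\int\tr\Cf_j$ is a multiple of a quermassintegral, so it converges to $\int\tr\bar\Cf$. By Scheff\'e's lemma, $\Cf_j$ converges in $L^1$.

Consequently $\Cf_j^{\pm1/2}$ converge in $L^2$. Since $\nabla v_j=\Cf_j^{-1/2}X_j$ and $\Cf_j\nabla v_j=\Cf_j^{1/2}X_j$, we conclude that $\nabla v_j$ is bounded in $L^1$, that $\nabla v\in L^2$, and that $\Cf_j\nabla v_j\rightharpoonup\bar\Cf\nabla v$ in $L^1$.

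\emph{Step 2: $v=0$.} Put $m_j=f_jh_j^{-n-1}G(w_j)/\delta_j$ and $\bar m=(n+2)\bar fU^{-n-1}$. Then $m_j$ is bounded and $m_j-\bar mv_j\to0$ in $L^1$. By (\ref{speed}),
\begin{equation}\label{mj}
\partial_\tau m_j=\dv(h_j^2\Cf_j\nabla v_j)+(2n+2)f_jh_j^{-n-1}(1+G(w_j))v_j-(n+1)w_jm_j .
\end{equation}
In the limit we obtain $\bar m\,\partial_\tau v=L_Uv$ weakly on $\Sn\times\R$.

The operator $\bar m^{-1}L_U$ is self-adjoint in $L^2(\bar m\,d\nu)$ and has compact resolvent. Each coefficient of $v$ in an eigenbasis is an exponential function of $\tau$. Since $v$ is bounded, $v\in\ker L_U$. On the other hand, dividing (\ref{kw}) by $\delta_j$ and using (\ref{force}) gives
$$\int\bar m\,v\,U^{-1}DU\cdot N\nu=0\qquad\text{for all }N\in\mathfrak g .$$
By (\ref{ker}), $v=0$.

\emph{Step 3: $v_j\to0$ in $L^2$.} Let $S_\eta$ be a symmetric mollification on $\Sn$ at scale $\eta$. By Step 1, $\|v_j-S_\eta v_j\|_{L^1}\le C\eta$. By (\ref{mj}) and $\int\tr\Cf_j\le C$, the functions $S_\eta m_j$ are equicontinuous for fixed $\eta$. Since $m_j\rightharpoonup0$, they tend to zero uniformly. Hence
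$$\limsup_j\iint m_jv_j\le\limsup_j\iint(S_\eta m_j)\,v_j+C\eta=C\eta .$$
As $m_jv_j\asymp v_j^2$, we get $v_j\to0$ in $L^2$. Lemma \ref{moser} completes the proof.
\end{proof}

\subsection{Estimating the speed}

\begin{prop}\label{key}
There are $c,C>0$ such that every solution satisfies
$$W(s)\le C\big(\varepsilon(s)+e^{-cs}\big)\qquad\text{for all }s\ge0.$$
\end{prop}

\begin{proof}
We claim that there is $L\ge1$ such that, whenever $s\ge2L$ and $\varepsilon(s)\le1/L$,
\begin{equation}\label{step}
W(s)\le\tfrac14\max_{|\tau|\le L}W(s+\tau)+L\,\varepsilon(s).
\end{equation}
If not, take a counterexample at a time $s_j$ for each $L=j$, and let $\delta_j$ be the maximum in (\ref{step}). Then $W(s_j)>\delta_j/4$ and $\varepsilon(s_j)<\delta_j/j$. This contradicts Lemma \ref{lin}.

By Lemma \ref{limit} and (\ref{drift}), there are $s_1\ge2L$ and $\varepsilon_1\le1/L$ such that $s\ge s_1$ and $\varepsilon(s)\le\varepsilon_1$ imply $\varepsilon(s+\tau)\le2\varepsilon(s)$ for $|\tau|\le L$. Let $W_0$ be the universal bound for $W$, and put $C_1=2L+W_0/\varepsilon_1$.

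Suppose that $s\ge s_1$ and $W(s)>C_1\varepsilon(s)$. Then $\varepsilon(s)\le\varepsilon_1$, and (\ref{step}) gives a time $s'$ with
$$|s'-s|\le L,\qquad W(s')\ge2W(s)>C_1\varepsilon(s').$$
This step can be repeated as long as the time stays above $s_1$, hence at least $\lfloor(s-s_1)/L\rfloor$ times. Since $W\le W_0$, we obtain $W(s)\le C2^{-s/L}$.
\end{proof}

\section{The planar problem}
In this section $n=1$ and $y=(\cos\theta,\sin\theta)$.

\subsection{Choice of the parameter functions}
Consider the frames
$$P(\xi,\mu)=O_\xi\diag(\mu^{-1/2},\mu^{1/2}).$$
The principal frame is of this form, with $\nu(\xi)=\omega$ and $\mu=\lambda$. For $P=P(\xi,\mu)$ we have
\begin{equation}\label{gen}
\mu\partial_\mu h^P=-\tfrac12(y_0\partial_0-y_1\partial_1)h^P,\qquad\mu\partial_\xi h^P=(y_0\partial_1-\mu^2y_1\partial_0)h^P .
\end{equation}
Let $\bar f=a_\pm^2$ be the weight of $U=U_\xi$, and put $\mathcal L\phi=\phi''+\phi+3\bar fU^{-4}\phi$. The solutions of $\mathcal L\phi=0$ are spanned by
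$$Z_1=(y_0\partial_0-y_1\partial_1)U=\frac{a_\pm^2y_0^2-y_1^2}{U},\qquad Z_2=y_0\partial_1U=\frac{y_0y_1}{U}.$$
Let $\langle u,v\rangle=\int\bar fU^{-4}uv$. Substituting $x=\tan\theta$ on each half circle gives
\begin{equation}\label{gram}
\langle Z_1,Z_1\rangle=\frac{\pi\psi}2,\qquad\langle Z_2,Z_2\rangle=\frac{\pi\psi}{8a_+a_-},\qquad\langle Z_1,Z_2\rangle=0.
\end{equation}
We choose $\xi$ and $\mu$ so that $\phi:=h^{P(\xi,\mu)}-U_\xi$ is small and
\begin{equation}\label{orth}
\langle\phi,Z_1\rangle=\langle\phi,Z_2\rangle=0.
\end{equation}

This is possible when $s\ge s_*$ and $\lambda\le\lambda_*$, for suitable constants $s_*$ and $\lambda_*$. To see this, note that as $\mu\to0$,
$$P(\xi,\mu)^{-1}P(\xi+\rho\zeta\mu,\rho^2\mu)\to\begin{pmatrix}\rho^{-1}&0\\ \zeta&\rho\end{pmatrix}.$$
So by Lemma \ref{limit} and (\ref{family}), some choice of parameters makes $\phi$ as small in $C^1$ as we wish. Near such a choice, use $\ln\mu$ and the displacement of $\xi$ in units of $\mu$ as variables. By (\ref{gen}), the Jacobian of the two functions in (\ref{orth}) is close to $\diag(-\frac12\langle Z_1,Z_1\rangle,\langle Z_2,Z_2\rangle)$. The implicit function theorem now gives (\ref{orth}).

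Any frame $P(\xi,\mu)$ with $\phi$ small is admissible, so $\mu\asymp\lambda$ and $\nu(\xi)=\pm\omega+O(\lambda)$. The functions (\ref{family}) are distinct, so any two such choices are close in the above variables, up to a shift of $\xi$ by $\pi$. Hence the parameters are unique modulo this shift. They are $C^1$ in $s$ and depend continuously on the body.

\begin{prop}\label{ode}
Suppose $s\ge s_*$ and $\lambda\le\lambda_*$, and put $\delta=\mu|\ln\mu|+e^{-cs}$. Then $\|\phi\|_{C^1}\le C\delta$ and
\begin{equation}\label{sys}
\frac{\mu'}\mu=-\frac{4B(\xi)}{3\psi(\xi)}\,\mu+O(\delta^2),\qquad
\frac{\xi'}\mu=\frac{8a_+a_-\psi'(\xi)}{3\psi(\xi)}\,\mu+O(\delta^2).
\end{equation}
\end{prop}

\begin{proof}
We work in the frame $P=P(\xi,\mu)$. By Proposition \ref{key}, $W+\|f^P-\bar f\|_{L^1}\le C\delta$. Subtract $U''+U=\bar fU^{-3}$ from the equation $h''+h=f^P(1-w)^{-3}h^{-3}$. This gives
\begin{equation}\label{ell}
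\mathcal L\phi=(f^P-\bar f)U^{-3}+3\bar fU^{-3}w+\mathcal N,\qquad\|\mathcal N\|_{L^1}\le C(\|\phi\|_{L^\infty}+\delta)^2 .
\end{equation}
By variation of constants and (\ref{orth}), $\|\phi\|_{C^1}\le C\|\mathcal L\phi\|_{L^1}$. Since $\phi$ is small, we get $\|\phi\|_{C^1}\le C\delta$. Testing (\ref{ell}) with $Z_i$ yields
\begin{equation}\label{proj}
\langle Uw,Z_i\rangle=-\tfrac13I_i+O(\delta^2),\qquad I_i:=\int(f^P-\bar f)U^{-3}Z_i .
\end{equation}

We compute $I_1$ and $I_2$. Let $g_+(z)=f(\xi+\arctan z)$ and $g_-(z)=f(\xi+\pi+\arctan z)$. With $x=\tan\theta$,
$$I_1=\sum_\pm\int_\R\big(g_\pm(\mu x)-g_\pm(0)\big)\frac{a_\pm^2-x^2}{(a_\pm^2+x^2)^2}\,dx,\qquad
I_2=\sum_\pm\int_\R\frac{x\,g_\pm(\mu x)}{(a_\pm^2+x^2)^2}\,dx .$$
Only the even part of $g_\pm-g_\pm(0)$ contributes to $I_1$, and this part is $O(z^2)$. The kernel in $I_1$ equals $-x^{-2}+O(x^{-2}(1+x^2)^{-1})$. Hence
$$I_1=\mu\sum_\pm\int_0^\infty\frac{2g_\pm(0)-g_\pm(z)-g_\pm(-z)}{z^2}\,dz+O(\mu^2)=\pi\mu B(\xi)+O(\mu^2).$$
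Only the odd part of $g_\pm$ contributes to $I_2$, and it equals $g_\pm'(0)z+O(\min\{|z|^3,|z|\})$. Hence
$$I_2=\mu\sum_\pm\frac{\pi g_\pm'(0)}{2a_\pm}+O(\mu^2)=\pi\mu\psi'(\xi)+O(\mu^2).$$

Finally we differentiate (\ref{orth}) in $s$ and use (\ref{gen}). The dependence of $U$, $\bar f$ and $Z_i$ on $\xi$ contributes $O(|\xi'|)$. We obtain
$$\Big\langle Uw-\frac{\mu'}{2\mu}Z_1+\frac{\xi'}\mu Z_2,\ Z_i\Big\rangle=O\Big(\delta^2+\delta\,\frac{|\mu'|+|\xi'|}\mu\Big).$$
This first gives $|\mu'|+|\xi'|\le C\mu\delta$. Then (\ref{sys}) follows from (\ref{gram}) and (\ref{proj}).
\end{proof}

When $\mu\to0$ and $\phi\to0$, the body with support function $h$ has diameter $(2+o(1))\mu^{-1/2}$ and minimal width $(\psi(\xi)+o(1))\mu^{1/2}$. Therefore
\begin{equation}\label{asp}
\A=\frac{2+o(1)}{\psi(\xi)\,\mu},\qquad s=\tfrac34|\ln(T-t)|+\text{const}.
\end{equation}

\subsection{Solving the reduced system}

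\begin{proof}[Proof of Theorem \ref{T1}]
Suppose first that $\A$ is bounded along a sequence $s_j\to\infty$. We use Simon's argument, as in \cite{A00}. When $\A$ is bounded, the identity frame is admissible and (\ref{speed}) is uniformly parabolic. Hence $w$ and $R$ are H\"older continuous, and Schauder estimates bound all derivatives of $h$. Since $W\to0$, a subsequence of $h(s_j)$ converges smoothly to a solution $h_\infty$ of (\ref{mink}), and $J(s)$ increases to $J_\infty=J(h_\infty)$.

The integrand of $J=\frac12\int(h^2-h'^2+fh^{-2})$ is analytic in $(h,h')$. By the \L ojasiewicz--Simon inequality \cite[Theorem 3]{Si}, there is $\vartheta\in(0,\frac12]$ such that
$$|J(h)-J_\infty|^{1-\vartheta}\le C\|h''+h-fh^{-3}\|_{L^2}$$
for $h$ close to $h_\infty$ in $C^3$. Along the flow, closeness in $L^2$ implies uniform closeness, by convexity, and then closeness in $C^3$, by the above bounds. The right side is comparable with $\|w\|_{L^2}$. So in an $L^2$ neighbourhood of $h_\infty$, (\ref{ent}) gives
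$$\|\partial_sh\|_{L^2}\le-C\frac d{ds}(J_\infty-J)^\vartheta .$$
For large $j$ the solution cannot leave this neighbourhood after time $s_j$, and it has finite length. This proves (i).

Suppose now that $\A\to\infty$. Then Proposition \ref{ode} applies for all large $s$ and gives the stated form of $K_t$. By (\ref{drift}) and $W\to0$ we have $\mu\ge e^{-o(s)}$. So (\ref{sys}) becomes
\begin{equation}\label{sys2}
\begin{aligned}
\mu'&=-\frac{4\mu^2}{3\psi}\big(B(\xi)+O(\mu\ln^2\mu)\big),\\
\xi'&=\frac{8a_+a_-\mu^2}{3\psi}\big(\psi'(\xi)+O(\mu\ln^2\mu)\big).
\end{aligned}
\end{equation}
If $B(\xi(s))\to0$, then $(1/\mu)'\to0$, and $\A=o(s)$ by (\ref{asp}).

Otherwise there are $\eta>0$ and arbitrarily late times $s_0$ with $|B(\xi(s_0))|\ge2\eta$. As long as $|B(\xi)|\ge\eta$, the function $\mu$ is monotone and $|\xi'|\le C\eta^{-1}|\mu'|$. The total variation of $\xi$ on this interval is thus at most $C\eta^{-1}\sup_{s\ge s_0}\mu$. For large $s_0$ the interval must be $[s_0,\infty)$, and $\xi$ converges to some $\xi_\infty$. Since $\mu\to0$, we have $B(\xi_\infty)>0$. Finally $(1/\mu)'\to4B(\xi_\infty)/(3\psi(\xi_\infty))$, and (\ref{asp}) gives (\ref{rate1}).
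\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1} we may assume that $B(\xi(s))\to0$. Then $\psi'(\xi(s))$ stays away from zero, and $\xi$ is eventually strictly monotone by (\ref{sys2}). It cannot cross a critical point of the periodic function $\psi$. Hence it converges to a zero $\xi_\infty$ of $B$.

Write $\xi=\xi_\infty-z\operatorname{sign}\psi'(\xi_\infty)$, so that $z$ decreases to $0$. Put
$$p=a(\xi_\infty)\,a(\xi_\infty+\pi)\,|\psi'(\xi_\infty)|,$$
and define $b_0\neq0$ by $B(\xi)=(b_0+o(1))z^m$. Fix $0<\eta<\frac1{m+1}$. Regarding $\mu$ as a function of $z$, we get from (\ref{sys2})
$$\frac{d\mu}{dz}=\frac{b_0+o(1)}{2p}\,z^m+O(\mu^{1-\eta}),\qquad\mu(0^+)=0.$$
If $\mu=O(z^k)$, this equation gives $\mu=O(z^{k'})$ with $k'=\min\{m+1,\,1+(1-\eta)k\}$. Starting from $k=0$, we reach $k=m+1$ in finitely many steps, because $1/\eta>m+1$. Then $\mu^{1-\eta}=o(z^m)$, and so
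$$\mu=(k_0+o(1))z^{m+1},\qquad k_0=\frac{b_0}{2(m+1)p}.$$
In particular $b_0>0$, that is, $\xi_\infty$ is accessible. The second equation of (\ref{sys2}) now reads
$$z'=-\Big(\frac{8pk_0^2}{3\psi(\xi_\infty)}+o(1)\Big)z^{2m+2}.$$
Integrating and using (\ref{asp}), we obtain the theorem with
\begin{equation}\label{gamma}
\gamma=\frac2{\psi(\xi_\infty)k_0}\left(\frac{(4m+2)\,p\,k_0^2}{\psi(\xi_\infty)}\right)^{\frac{m+1}{2m+1}}.\qedhere
\end{equation}
\end{proof}

\begin{remark}\rm
Perturb $f$ by $\sum_{j\ge1}(c_j\cos2j(\theta-\xi_0)+c_j'\sin2j(\theta-\xi_0))$, a finite sum. Distinct powers of $j$ are linearly independent sequences, so $\psi'(\xi_0)$ and any finite jet of $B$ at $\xi_0$ can be varied independently. By transversality, this gives the genericity stated after Theorem \ref{T2}. Starting from a constant $f$, it also produces an accessible zero of any prescribed order $m$.
\end{remark}

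\subsection{Construction of collapsing solutions}

\begin{lemma}\label{trap}
Suppose $B(\xi_0)>0$. There are $\delta_0,C>0$, depending on $\Phi$ and $\xi_0$, with the following property. If $\lambda(s_0)\le\delta_0$ and $|\omega(s_0)-\nu(\xi_0)|\le\delta_0$ at some $s_0\ge0$, then {\rm(\ref{rate1})} holds with $B(\xi_\infty)>0$ and $|\nu(\xi_\infty)-\omega(s_0)|\le C\lambda(s_0)$.
\end{lemma}

\begin{proof}
By (\ref{drift}) we may assume $s_0\ge s_*$. As long as $(\xi,\mu)$ stays in a fixed small neighbourhood of $(\xi_0,0)$, Proposition \ref{ode} gives, for some $c_0>0$,
\begin{equation}\label{ineq}
-C\mu-Ce^{-cs}\le\frac{\mu'}\mu\le-c_0\mu+Ce^{-cs},\qquad|\xi'|\le C\mu(\mu+e^{-cs}).
\end{equation}
We multiply $\mu$ by $\exp(\pm Ce^{-cs}/c)$ and integrate. This yields
$$\frac1{\mu(s)}\asymp\frac1{\mu(s_0)}+s-s_0,\qquad\int_{s_0}^s|\xi'|\le C\mu(s_0).$$
For small $\delta_0$ the neighbourhood is never left. Thus $\mu\to0$, and Theorem \ref{T1} applies.
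\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $(1-\eta)K_0\subset K_0'\subset(1+\eta)K_0$. By comparison, $K_t'$ lies between the solutions $(1\pm\eta)K_{(1\pm\eta)^{-4/3}t}$. It follows that the extinction time, the extinction point and $h(\cdot,s)$, for fixed $s$, depend continuously on $K_0$ in the Hausdorff topology. We apply Lemma \ref{trap} at a late time. It shows that the set $\mathcal O$ of initial curves satisfying (\ref{rate1}) with $B(\xi_\infty)>0$ is open, and that $\xi_\infty$ is continuous on $\mathcal O$.

Let $K^\zeta$ be an ellipse whose axes have a small ratio $\mu_0$ and whose short axis has direction $\nu(\zeta)$. For the solution starting from $K^\zeta$ we have $\lambda(0)\asymp\mu_0$ and $\omega(0)=\nu(\zeta)+O(\mu_0)$. We let $\zeta$ vary in $I=[\xi_0-\eta,\xi_0+\eta]$.

Suppose $B(\xi_0)>0$, and take first $\eta$ and then $\mu_0$ small. By Lemma \ref{trap}, $K^\zeta\in\mathcal O$ and $\xi_\infty=\zeta+O(\mu_0)$ for all $\zeta\in I$. By continuity, some $\zeta$ gives $\xi_\infty=\xi_0$. The function $B$ has mean zero, and it vanishes identically only for constant $F$. This proves the last assertion of the theorem.

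Suppose now that $\xi_0$ is an accessible zero. After a reflection we may assume $\psi'(\xi_0)>0$. By (\ref{sys}) there are $\eta_1,\mu_1,c_1,C_1>0$ such that
\begin{equation}\label{box}
\xi'\ge c_1\mu^2,\qquad|\mu'|\le C_1\xi',\qquad|\mu'|\le\tfrac c2\,\mu
\end{equation}
whenever $s\ge s_*$, $|\xi-\xi_0|\le\eta_1$, $\mu\le\mu_1$ and $e^{-cs}\le\mu^2$. Choose $\eta<\eta_1/2$ such that $8C_1\eta<\mu_1$ and $B>0$ on $[\xi_0-2\eta,\xi_0)$. Then take $\mu_0$ very small and put $s_0=3c^{-1}|\ln\mu_0|$.

By (\ref{drift}) and Proposition \ref{key}, we have $\lambda\asymp\mu_0$ and $\omega=\nu(\zeta)+O(\mu_0)$ on $[0,s_0]$. Hence $\xi(s_0)=\zeta+O(\mu_0)$ and $e^{-cs_0}<\mu(s_0)^2$. By (\ref{box}), the conditions $\mu<\mu_1$ and $e^{-cs}<\mu^2$ persist after $s_0$, and $\xi$ increases, for as long as $\xi\le\xi_0+2\eta$.

Let $I_+$ be the set of $\zeta\in I$ for which $\xi$ exceeds $\xi_0$ at some time of this interval. This set is open and contains $\xi_0+\eta$. If $\zeta\notin I_+$, then $\xi$ increases to a limit $\xi_\infty\le\xi_0$. By (\ref{box}), $\mu$ converges and $\int_{s_0}^\infty\mu^2ds<\infty$. So $\mu\to0$ and the solution collapses.

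Let $I_-$ be the set of $\zeta\notin I_+$ with $\xi_\infty<\xi_0$. By Lemma \ref{trap} it is open, and it contains $\xi_0-\eta$ if $\mu_0$ is small. Since $I$ is connected, some $\zeta$ lies in neither $I_+$ nor $I_-$. For this $\zeta$ the solution collapses with $\xi_\infty=\xi_0$.
\end{proof}

\section{The higher dimensional problem}
In this section $n\ge2$ and $\Phi$ is even. The parameter functions are $\omega$ and $\lambda_1,\dots,\lambda_n$, and $M$ is the map in (\ref{fP}).

\begin{prop}\label{high}
There is $c_n>0$ such that, for $i=1,\dots,n$,
$$(\ln\lambda_i)'=-\frac{c_n}{f(\omega)}\int_{\mathbb S^{n-1}}z_i^2\,b(\omega,Mz)\,dz+o(\lambda)+O(e^{-cs}).$$
Here $o(\lambda)/\lambda\to0$ as $s\to\infty$ and $\lambda\to0$, uniformly over all solutions.
\end{prop}

\begin{proof}
We work in the principal frame. By Lemma \ref{limit}, $h=\rho+o(1)$ in $C^{1,\beta}$, where $\rho=f(\omega)^{1/(2n+2)}$, and $W=o(1)$. Thus (\ref{Sig}) gives
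$$(\ln\lambda_i)'=\frac{(n+1)(n+3)}{2|\Sn|}\int(\nu_0^2-\nu_i^2)\,w+o(W).$$
Let $N$ be the diagonal matrix with $\nu\cdot N\nu=\nu_0^2-\nu_i^2$. Then
$$\rho^{n+1}h^{-n-2}Dh\cdot N\nu=\nu_0^2-\nu_i^2+o(1)\quad\text{in }C^\beta,$$
and Lemma \ref{KW} yields
$$(n+2)f(\omega)\int(\nu_0^2-\nu_i^2)\,w=\int\big(f(\omega)-f^P\big)(\nu_0^2-\nu_i^2)+o(W+\lambda).$$

In the last integral put $\nu=(\tau,z)/\sqrt{1+\tau^2}$, with $\tau\in\R$ and $z\in\mathbb S^{n-1}$. After symmetrizing in $\tau$, it becomes
$$\int_{\mathbb S^{n-1}}\int_\R\Big[f(\omega)-\tfrac12f(Mz+\tau\omega)-\tfrac12f(Mz-\tau\omega)\Big]\frac{\tau^2-z_i^2}{(1+\tau^2)^{\frac{n+3}2}}\,d\tau\,dz .$$
The bracket is $O(\min\{1,\lambda^2/\tau^2\})$, and the last factor is $-z_i^2+O(\min\{\tau^2,1\})$. So the integral equals
$$-\int_{\mathbb S^{n-1}}z_i^2\,b(\omega,Mz)\,dz+O(\lambda^2).$$
We conclude with Proposition \ref{key}.
\end{proof}

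\begin{proof}[Proof of Theorem \ref{T4}]
For $\omega$ near $\omega_0$ we have $b(\omega,Mz)\asymp|Mz|$, and $\lambda|z_1|\le|Mz|\le\lambda$. By Propositions \ref{high} and \ref{key} and by (\ref{drift}), the pair $(\omega,\lambda)$ satisfies the inequalities (\ref{ineq}) in place of $(\xi,\mu)$. This holds as long as it lies in a fixed neighbourhood of $(\omega_0,0)$ and $s$ exceeds a fixed time $s_2$.

The hypothesis on $K_0$ and (\ref{drift}) give $\lambda(s_2)+|\omega(s_2)-\omega_0|\le C\delta$, for the appropriate sign of $\omega$. For small $\delta$, the proof of Lemma \ref{trap} then shows that $\omega$ converges and that $\lambda\asymp1/s$ for large $s$. The convergence to a ball follows from Lemma \ref{limit}.

It remains to prove that $\lambda_1/\lambda_n$ is bounded. For $0\le k\le n$ put
$$Q_k=\frac{n-k}n\sum_{i=1}^n\ln\lambda_i-\sum_{i>k}\ln\lambda_i,\qquad Q=\max_{0<k<n}\frac{Q_k}{k(n-k)}.$$
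We have $Q_0=Q_n=0$. At any index $k$ where the maximum is attained,
$$\ln\frac{\lambda_k}{\lambda_{k+1}}=2Q_k-Q_{k-1}-Q_{k+1}\ge2Q.$$
So if $Q$ is large, $b(\omega,Mz)$ differs by a small multiple of $\lambda$ from a function $\tilde b$ which depends only on $z_1,\dots,z_k$ and is homogeneous of degree one. For such a function,
$$\int_{\mathbb S^{n-1}}z_i^2\,\tilde b\,dz=\frac1{n+1}\int_{\mathbb S^{n-1}}\tilde b\,dz\qquad\text{for }i>k.$$
This follows by writing the identity $\int_{\R^n}(x_i^2-1)\tilde b(x)e^{-|x|^2/2}dx=0$ in polar coordinates. By Proposition \ref{high}, when $s$ and $Q$ are large, $Q_k'$ differs by a small multiple of $\lambda$ from
$$-\frac{c_n(n-k)}{f(\omega)}\Big(\frac1n-\frac1{n+1}\Big)\int_{\mathbb S^{n-1}}\tilde b\,dz\le-c\lambda .$$
Thus at late times the locally Lipschitz function $Q$ decreases whenever it is large, and so it is bounded. Since $\ln(\lambda_1/\lambda_n)=Q_1+Q_{n-1}$, all the $\lambda_i$ are comparable with $1/s$. Finally $d_i/d_0\asymp1/\lambda_i$, and the proof is complete.
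\end{proof}

\end{document}
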